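\documentclass{article}
\usepackage[vmargin=1.18in,hmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}[1]{\textnormal{Pr}\!\left\{#1\right\}}
\newcommand{\EE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\EEst}[2]{\mathbb{E}\left[#1\ \middle|\ #2\right]}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}
\newcommand{\fdr}{\textnormal{FDR}}
\newcommand{\fdp}{\textnormal{FDP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lorda}{\textnormal{LORD}_{\textnormal{async}}}
\newcommand{\saffa}{\textnormal{SAFFRON}_{\textnormal{async}}}

\title{SUMAC: online control of the false discovery rate\\ when tests stop early}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In asynchronous online testing, experiments overlap in time, each receives a test level when it starts, and the false discovery rate (FDR) must stay below $\alpha$ at every time. The asynchronous versions of LORD and SAFFRON have this guarantee when decision times are fixed. The case of decision times that depend on the data was left open by Zrnic, Ramdas and Jordan, although such dependence is the purpose of a sequential test. We resolve this question for independent experiments. If each $p$-value is arbitrarily coupled with its own decision time, both algorithms still control the FDR. However, if a test can reject sooner when given a larger level, as ordinary sequential tests do, then both can fail. The worst-case FDR of asynchronous LORD is $\alpha\log(1/\alpha)+O(\alpha)$, and it exceeds $0.09$ when $\alpha=0.05$. The cause is that a late discovery can leave later tests with larger levels than an early one. We remove this effect with a new algorithm, SUMAC, which attaches each reward to the time at which a test started. SUMAC controls the FDR in finite samples under early stopping, even if the experiments share a limited stream of traffic. For tests of power one, its levels converge to the constant that an oracle knowing the proportion of nulls would use.
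\end{abstract}

\section{Introduction}

An experimentation platform is sequential at two scales. New hypotheses keep arriving, and the test of each hypothesis collects data until its evidence is convincing. A treatment with a large effect may be declared a discovery within a day, while a useless one is watched for months. Write $R(T)$ for the number of discoveries announced by time $T$, and $V(T)$ for the number of these that are false. The platform would like to bound the false discovery rate \cite{BH95},
\[
\fdr(T)\equiv\EE{\fdp(T)}=\EE{\frac{V(T)}{R(T)\vee 1}},
\]
by a target $\alpha\in(0,1)$ for every $T$. Since a sequential test needs its level in order to know when to stop, that level must be chosen at the start, while many earlier tests are still running.

Online FDR methods began with alpha-investing \cite{FS08} and its generalizations \cite{AR14}, and include LORD \cite{JM18,RYWJ17} and its adaptive counterpart SAFFRON \cite{RZWJ18}. They spend an error budget on successive tests and earn a reward with each discovery. \citet{ZRJ21} extended LORD and SAFFRON to overlapping tests. Their analysis treats the decision time of each test as fixed, and they single out decision times that are randomly coupled with the $p$-values as an important problem for future work. Subsequent asynchronous methods \cite{XR24,SAFJ26} avoid the difficulty by using rules of the LOND type, whose levels tend to zero even when discoveries are plentiful. To our knowledge, it has remained unknown whether the asynchronous LORD and SAFFRON algorithms control the FDR when applied to the sequential tests for which they were designed.

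We show that the answer depends on \emph{why} the decision time varies. Dependence of the decision time on the test's own data is harmless. Dependence on the assigned level is not: with independent data, at a fixed time $T$, and with no test looking at its data more than twice, the FDR can be inflated by a factor of order $\log(1/\alpha)$. We then derive an algorithm, SUMAC (\underline{S}pending \underline{U}nder \underline{M}onotone, \underline{A}nchored \underline{C}redits), that has no inflation. It gives up part of the reward for a slow discovery, and we prove that this has no effect on its long-run level.

Section~\ref{sec:derive} sets up the problem, states the positive and negative results, and derives SUMAC. Section~\ref{sec:related} relates it to other procedures, and Section~\ref{sec:numbers} evaluates our formulas in some examples. All proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} concludes.

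\section{Deriving the SUMAC algorithm}
\label{sec:derive}

Time proceeds in steps, and test $t$ starts at the beginning of step $t$ with a level $\alpha_t$. Let $\omega_t$ denote all the data that this test could ever collect. When run at level $a$, it needs $X_t(a)\in(0,\infty]$ units of data in order to reject, where $\infty$ means that it never rejects. After $Y_t(a)\le X_t(a)$ units it is flagged as a \emph{candidate}, meaning that it has shown evidence at a lenient threshold $\lambda\in(0,1)$. Both quantities are measurable functions of $(a,\omega_t)$. We assume the following, for all levels $a$ that the algorithm can assign.
\begin{enumerate}
\item[(A1)] \emph{Independence.} The data $\omega_1,\omega_2,\dots$ are independent.
\item[(A2)] \emph{Validity.} If hypothesis $t$ is null, then $\PP{X_t(a)<\infty}\le a$ and $\PP{Y_t(a)<\infty}\le\lambda$.
\item[(A3)] \emph{Nesting.} The functions $X_t(a)$ and $Y_t(a)$ are non-increasing in $a$.
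\end{enumerate}
For algorithms that ignore candidates, such as LORD, we set $Y_t=X_t$ and drop the second inequality in (A2).

The main example is an always-valid $p$-value $P_t(x)$, which is non-increasing in the amount of data $x$ \cite{JKPW22}. Here $X_t(a)$ is the first $x$ with $P_t(x)\le a$, and $Y_t(a)=X_t(\lambda)$ for $a\le\lambda$. Stopping for futility amounts to freezing $P_t$.

We must also say how fast the data arrive. Under \emph{dedicated traffic}, every test receives one unit per step. More generally, test $t$ has a fixed planned size $N_t\in(0,\infty]$, with $X_t(a),Y_t(a)\in(0,N_t]\cup\{\infty\}$. Let $A_s$ be the set of tests $t\le s$ that, before step $s$, have neither rejected nor received $N_t$ units. In step $s$, each test $t\le s$ is credited with $d_{t,s}(A_s)\in[0,\infty)$ units; credits to tests outside $A_s$ have no effect. We speak of \emph{shared traffic} when the fixed functions $d_{t,s}$ are non-increasing under inclusion of sets. This covers dedicated traffic, and also equal division of a fixed stream, $d_{t,s}(A)=1/(|A|\vee1)$.

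Let $\rho_t$ and $\kappa_t$ be the steps at whose end test $t$ has first accumulated $X_t(\alpha_t)$ and $Y_t(\alpha_t)$ units, or $\infty$ if it never does. Thus $t\le\kappa_t\le\rho_t$, and $R(T)$ counts the tests with $\rho_t\le T$. We refer to rejections and flags jointly as \emph{announcements}. The \emph{history} at step $t$ is the vector $(\rho_j,\kappa_j)_{j<t}$, with each entry that is at least $t$ replaced by $\infty$. A \emph{rule} sets $\alpha_t=f_t(\text{history})$.

\subsection{Two budgets and two kinds of monotonicity}

We consider rules that satisfy one of the following budgets, for all $T$ and all histories:
\begin{align}
\sum_{t\le T}\alpha_t&\le\alpha\,(R(T)\vee1),\label{eq:L}\\
\sum_{t\le T}\alpha_t\,\frac{\One{\kappa_t>T}}{1-\lambda}&\le\alpha\,(R(T)+1).\label{eq:S}
\end{align}
The first is the budget of LORD \cite{RYWJ17}. The left side of the second is the SAFFRON estimate of the level spent on nulls \cite{RZWJ18}, with unfinished tests charged in full as in \cite{ZRJ21}.

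The default algorithms of \citet{ZRJ21} take a number $W_0\in(0,\alpha)$ and a positive non-increasing sequence $\{\gamma_j\}$ with sum one. Put $w_0=W_0$, $w_1=\alpha-W_0$ and $w_k=\alpha$ for $k\ge2$. Let $r_0=0$, let $r_1\le r_2\le\cdots$ be the rejection times, and let $C_k(t)$ count the tests $j$ with $r_k<j<t$ and $\kappa_j<t$. The algorithms are
\begin{align}
\lorda:\quad&\alpha_t=\sum_{k=0}^{R(t-1)}w_k\,\gamma_{t-r_k},\label{eq:lord}\\
\saffa:\quad&\alpha_t=\min\Big\{\lambda,\ (1-\lambda)\sum_{k=0}^{R(t-1)}w_k\,\gamma_{t-r_k-C_k(t)}\Big\}.\label{eq:saff}
\end{align}

Proofs of online FDR control require that good news never lowers a later level. Once timing is random, this can mean two things. Call a rule \emph{set-monotone} if no level decreases when announcements are added to the history and the existing ones keep their times. Call it \emph{time-monotone} if no level decreases when announcements are added or are moved earlier; that is, each $f_t$ is non-increasing in every entry. Finally, say that the tests have \emph{level-free timing} if, for each $t$ and $\omega_t$, all finite values of $a\mapsto X_t(a)$ are equal, and likewise for $Y_t$.

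\begin{theorem}\label{thm:control}
Assume (A1)--(A3), and consider a rule that satisfies \eqref{eq:L} or \eqref{eq:S}. Then $\fdr(T)\le\alpha$ for every $T$ in each of the following cases:
\begin{enumerate}
\item[(a)] the rule is set-monotone, traffic is dedicated, and the tests have level-free timing;
\item[(b)] the rule is time-monotone, and traffic is shared.
\end{enumerate}
\end{theorem}

Part (a) answers the question of \cite{ZRJ21} in the form where each test delivers one $p$-value at one random time.

\begin{corollary}\label{cor:pairs}
Suppose that test $t$ reveals a $p$-value $P_t$ at a random step $E_t\ge t$, that the pairs $(P_t,E_t)$ are independent, and that null $p$-values satisfy $\PP{P_t\le u}\le u$ for all $u$. Then $\lorda$ and $\saffa$ have $\fdr(T)\le\alpha$ for every $T$, whatever the dependence between $P_t$ and $E_t$.
\end{corollary}

\subsection{What goes wrong when the level affects the timing}

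A test that stops as soon as its always-valid $p$-value falls below its level does not have level-free timing. For such tests we would need part (b), but the rules \eqref{eq:lord} and \eqref{eq:saff} are not time-monotone. They begin spending a reward when it arrives, so an earlier rejection leaves less for later tests. A false discovery can therefore raise the level of a second test, make it reject sooner, and thereby deprive a third test of the level that it needed. The next theorem shows that this is more than a gap in the proof. For $b>0$, define
\begin{equation}\label{eq:Lambda}
\Lambda(b):=\sum_{k\ge1}\frac{e^{-b(k-1)}-e^{-bk}}{k+2}
=(e^b-1)\,e^{2b}\Big(\log\frac1{1-e^{-b}}-e^{-b}-\frac{e^{-2b}}2\Big).
\end{equation}
Since $e^b-1\ge b\ge1-e^{-b}$, we have $\Lambda(b)\ge b\,(\log(1/b)-3/2)$.

\begin{theorem}\label{thm:fail}
Fix any $W_0$ and $\{\gamma_j\}$ as above.
\begin{enumerate}
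\item[(a)] Under dedicated traffic, the supremum of $\fdr(T)$ over fixed times $T$ and tests satisfying (A1)--(A3) is at least $\Lambda(\alpha)$ for $\lorda$. For $\saffa$ with $\lambda\ge\alpha$, it is at least $\Lambda((1-\lambda)\alpha)$.
\item[(b)] Under (A1) and (A2), every rule satisfying \eqref{eq:L} has $\fdr(T)\le\alpha\,(\log(1/\alpha)+5)$. This remains true if traffic is allocated using all the data collected so far.
\end{enumerate}
In particular, the worst-case FDR of $\lorda$ is $\alpha\log(1/\alpha)+O(\alpha)$.
\end{theorem}

Thus, to leading order, the set-monotonicity of $\lorda$ provides no protection at all: in the worst case it does as badly as any rule with the same budget.

\subsection{The SUMAC algorithm}

We are led to look for time-monotone rules. These cannot pay the same reward regardless of delay.

\begin{proposition}\label{prop:forfeit}
Consider a time-monotone rule satisfying \eqref{eq:L} or \eqref{eq:S}, and fix a test $j$. Let $a_t(e)$ be the levels when the only announcements are that test $j$ is flagged and rejected at step $e$, and let $a_t(\infty)$ be the levels when there are no announcements. Then $\sum_t\big(a_t(e)-a_t(\infty)\big)\to0$ as $e\to\infty$.
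\end{proposition}

Our solution is to decide, when a test starts, which later tests will receive its reward. The shares of tests that start before the reward arrives are lost. To keep this loss small, we spread the reward over a window that grows with time.
\begin{enumerate}
\item Choose $\lambda\in(0,1)$ and fixed nonnegative weights with $\sum_t\gamma_t\le1$ and $\sum_{t>j}g_{j,t}\le1$ for each $j\ge1$. The \emph{default weights} are
\[
\gamma_t=\frac1{t(t+1)},\qquad g_{j,t}=h_t\prod_{s=j+1}^{t-1}(1-h_s),\qquad h_t=t^{-1/2}.
\]
\item At step $t$, assign the level
\begin{equation}\label{eq:sumac}
\alpha_t=\min\Big\{\lambda,\ (1-\lambda)\alpha\gamma_t+\sum_{j<t}g_{j,t}\Big[(1-\lambda)\alpha\,\One{\rho_j<t}+\alpha_j\One{\kappa_j<t}\Big]\Big\}.
\end{equation}
\end{enumerate}
So a rejection earns $(1-\lambda)\alpha$, and a candidate gets its own level back. With the default weights, test $j$ forfeits at most a fraction $(\rho_j-j)/\sqrt j$ of its reward.

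To describe the long-run behavior, consider the \emph{stationary model}. Traffic is dedicated, and the pairs consisting of the status of hypothesis $t$ (null or not) and its always-valid $p$-value $P_t(\cdot)$ are i.i.d. Let $D_t(a)=\lceil X_t(a)\rceil-1$ be the delay at level $a$, so that $\rho_t=t+D_t(\alpha_t)$ and $\kappa_t=t+D_t(\lambda)$. Put $G(a)=\PP{D_1(a)<\infty}$. We assume that $G$ is continuous and $G(a)/a$ is strictly decreasing on $(0,\lambda]$, and that
\begin{equation}\label{eq:start}
\liminf_{a\downarrow0}\PP{D_1(a)\le a^{-1/5}}>0.
\end{equation}
The last condition is mild for tests of power one, whose delay under the alternative is typically of order $\log(1/a)$.

\begin{theorem}\label{thm:sumac}
\begin{enumerate}
\item[(a)] Under (A1)--(A3) and shared traffic, SUMAC has $\fdr(T)\le\alpha$ for every $T$.
\item[(b)] In the stationary model with the default weights, $\alpha_t\to a^*$ and $R(T)/T\to G(a^*)$ almost surely, where $a^*$ is the unique fixed point in $(0,\lambda]$ of
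\[
\Psi(a):=\min\{\lambda,\ (1-\lambda)\alpha G(a)+aG(\lambda)\}.
\]
\item[(c)] Suppose further that a hypothesis is null with probability $\pi_0=1-\pi_1\in(0,1)$, that null tests at level $a$ eventually reject with probability exactly $a$, and that non-null tests have power one. If
\[
a^\circ:=\frac{\alpha\,\pi_1}{(1-\alpha)\,\pi_0}\le\lambda,
\]
then $a^*=a^\circ$ and $\fdp(T)\to\alpha$ almost surely.
\end{enumerate}
\end{theorem}

In part (c), running every test at a constant level $a$ gives the limiting FDP $\pi_0a/(\pi_1+\pi_0a)$. Hence $a^\circ$ is the largest constant level that an oracle knowing $\pi_0$ could use, and SUMAC reaches it.

\section{Relationship to other procedures}
\label{sec:related}

\subsection{LORD, SAFFRON and their asynchronous versions}

Our proof of Theorem~\ref{thm:control} adapts the leave-one-out lemmas of \cite{JM18,RYWJ17}, and in particular the reverse super-uniformity lemma of \cite{RZWJ18}, which compares the actual run with one in which a $p$-value is replaced by one. With fixed decision times, this comparison changes only which tests reject, and it gives the FDR guarantee of \cite{ZRJ21}. Here it also changes when they reject and how much traffic they receive. Asynchronous ADDIS \cite{TR19} and testing under decision deadlines \cite{F22} are other extensions in which the schedule of decisions is given. See \cite{RWR23} for a review.

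\subsection{LOND and graphical procedures}

The LOND rule $\alpha_t=\alpha\gamma_t(R(t-1)\vee1)$ is time-monotone and satisfies \eqref{eq:L}, so Theorem~\ref{thm:control}(b) applies. Its e-value version \cite{XR24}, used for continuous experimentation in \cite{SAFJ26}, even tolerates arbitrary dependence between tests. However, its levels are at most $\alpha t\gamma_t$, which tends to zero when $\{\gamma_t\}$ is non-increasing and summable. Passing level from one hypothesis to later ones along fixed weights, as in \eqref{eq:sumac}, is the mechanism of graphical procedures such as the ADDIS-Graph \cite{FBB23}. What we add is that this mechanism restores FDR control under data-dependent timing, and that slowly widening windows make it asymptotically lossless.

\subsection{Time-uniform guarantees}

Upper bounds of order $\alpha\log(1/\alpha)$, like Theorem~\ref{thm:fail}(b), are known for self-consistent procedures under adversarial non-nulls \cite{Su18} and under optional stopping \cite{FXR24}. The new part of Theorem~\ref{thm:fail} is that the same inflation occurs with independent tests and at a fixed time. One can also dispense with monotonicity by using a more conservative budget that bounds the FDP uniformly over time, as SupLORD \cite{XR22} does. SUMAC instead keeps the nominal budget.

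\section{Numerical examples}
\label{sec:numbers}

The numbers in this section come from closed-form expressions, not from simulation. The table gives the lower bounds of Theorem~\ref{thm:fail}(a) on the worst-case FDR, rounded down. They hold for every choice of $W_0$ and $\{\gamma_j\}$.
\begin{center}
\begin{tabular}{lccc}
\hline
Target $\alpha$ & $0.10$ & $0.05$ & $0.01$\\
\hline
$\lorda$ & $0.133$ & $0.091$ & $0.032$\\
$\saffa$ with $\lambda=1/2$ & $0.091$ & $0.059$ & $0.019$\\
\hline
\end{tabular}
\end{center}
Both algorithms therefore fail at the customary level $0.05$.

For an instance of Theorem~\ref{thm:sumac}(c), let each test observe a Brownian motion $B$ with drift $0$ under the null and $\mu\ne0$ under the alternative, and let $P(x)=1/\max_{y\le x}\exp(\mu B_y-\mu^2y/2)$. Under the null, $P(\infty)$ is exactly uniform. Under the alternative, $X(a)$ has mean $2\log(1/a)/\mu^2$, so \eqref{eq:start} follows from Markov's inequality. With $\alpha=0.05$ and $\lambda=1/2$, the levels of SUMAC converge to approximately $0.0058$, $0.0226$ and $0.0526$ for $\pi_1=0.1$, $0.3$ and $0.5$, respectively.

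\section{Proofs}
\label{sec:proofs}

\subsection{A silencing lemma}

Fix a test $i$. The \emph{silenced run} uses the same rule, traffic functions and data as the actual run, except that $X_i$ and $Y_i$ are replaced by $\infty$. We mark its quantities with a tilde. It is determined by $\G:=\sigma(\omega_j:j\ne i)$. The two runs agree before step $i$, so $\alpha_i=\widetilde\alpha_i$ is also $\G$-measurable.

\begin{lemma}\label{lem:silence}
Assume (A3) and either case of Theorem~\ref{thm:control}. Then, for every $T$,
\[
R(T)\ge\widetilde R(T)+1\ \text{ on }\{\rho_i\le T\},\qquad R(T)=\widetilde R(T)\ \text{ on }\{\kappa_i>T\}.
\]
\end{lemma}

\begin{proof}
On $\{\kappa_i>T\}$, test $i$ makes no announcement by step $T$ in either run. The runs then coincide through step $T$, which gives the second claim. Test $i$ never rejects in the silenced run, so for the first claim it suffices to show that $\rho_t\le\widetilde\rho_t$ for all $t$.

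In case (a), we show by induction on $t$ that every announcement of test $t$ in the silenced run is made at the same step in the actual run. If this holds for all earlier tests, set-monotonicity gives $\alpha_t\ge\widetilde\alpha_t$. For $t=i$ there is nothing to prove. For $t\ne i$, if $X_t(\widetilde\alpha_t)$ is finite, then $X_t(\alpha_t)$ is finite by (A3), and the two are equal by level-free timing. The same holds for $Y_t$. Since traffic is dedicated, the announcement steps agree.

In case (b), we use induction on the step $s$. The hypothesis is that, before step $s$, every test $t<s$ satisfies three conditions: $\alpha_t\ge\widetilde\alpha_t$; it has been credited at least as much data in the actual run as in the silenced run; and each of its announcements in the silenced run has been made no later in the actual run.

Given this, time-monotonicity yields $\alpha_s\ge\widetilde\alpha_s$. A test that has rejected or reached its planned size in the silenced run has also done so in the actual run. Hence $A_s\subseteq\widetilde A_s$, and $d_{t,s}(A_s)\ge d_{t,s}(\widetilde A_s)$ for all $t\le s$. The ordering of the credited data therefore persists through step $s$. Finally, each test needs no more data for an announcement in the actual run than in the silenced run, by (A3) if $t\ne i$ and trivially if $t=i$. So the ordering of announcements persists as well.
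\end{proof}

\subsection{Proof of Theorem~\ref{thm:control} and Corollary~\ref{cor:pairs}}

Fix a null $i\le T$, and write $R=R(T)$ and $\widetilde R=\widetilde R(T)$. By (A1), (A2) and the $\G$-measurability of $\alpha_i$,
\[
p:=\PP{\rho_i\le T\mid\G}\le\PP{X_i(\alpha_i)<\infty\mid\G}\le\alpha_i.
\]

Suppose that the rule satisfies \eqref{eq:S}. In the same way, $\PP{\kappa_i>T\mid\G}\ge1-\lambda$. The two parts of Lemma~\ref{lem:silence} then give
\[
\EEst{\frac{\One{\rho_i\le T}}{R\vee1}}{\G}\le\frac{\alpha_i}{\widetilde R+1}\le\EEst{\frac{\alpha_i\One{\kappa_i>T}}{(1-\lambda)(R+1)}}{\G}.
\]
Take expectations, sum over the nulls $i\le T$, and add the nonnegative terms for the non-nulls on the right. The left side is $\fdr(T)$, and the right side is at most $\alpha$ by \eqref{eq:S}.

Suppose instead that the rule satisfies \eqref{eq:L}, so that $\kappa_i=\rho_i$. Let $m$ be the conditional mean of $1/R$ given $\G$ and $\rho_i\le T$, with $m=0$ if $p=0$. Lemma~\ref{lem:silence} gives $m\le1/(\widetilde R\vee1)$ and
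\[
\EEst{\frac1{R\vee1}}{\G}=pm+\frac{1-p}{\widetilde R\vee1}\ge m.
\]
Consequently,
\[
\EEst{\frac{\One{\rho_i\le T}}{R\vee1}}{\G}=pm\le\EEst{\frac{\alpha_i}{R\vee1}}{\G}.
\]
Summing as before and applying \eqref{eq:L} proves the theorem.

For the corollary, let $X_t(a)=E_t-t+1$ if $P_t\le a$, and $X_t(a)=\infty$ otherwise. For $\saffa$, let $Y_t(a)=X_t(\lambda)$. Then (A1)--(A3) hold and the timing is level-free.

Both rules are set-monotone. When announcements are added, each existing rejection keeps its time, its weight cannot decrease because $w_1\le w_2=w_3=\cdots$, and its count $C_k(t)$ cannot decrease. Any new terms are nonnegative.

It remains to check the budgets. We have $\sum_{k\le R(T)}w_k=\alpha(R(T)\vee1)$, which gives \eqref{eq:L} for $\lorda$. For $\saffa$, fix $k$ and list in order the tests $t\in(r_k,T]$ with $\kappa_t>T$. If $t$ is the $n$th of these, then the previous $n-1$ are not counted in $C_k(t)$, so $t-r_k-C_k(t)\ge n$. The $k$th terms in \eqref{eq:saff} thus contribute at most $(1-\lambda)w_k\sum_n\gamma_n=(1-\lambda)w_k$ to the levels of these tests. This gives \eqref{eq:S}. \qed

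\subsection{Proof of Theorem~\ref{thm:fail}}

\paragraph{Part (a).} We build a sequence of tests that produces true discoveries at regular intervals until the first false discovery, and then produces no more. Let $c=1$ for $\lorda$ and $c=1-\lambda$ for $\saffa$. Fix integers $K\ge2$ and $L\ge1$, and put $n=K(L+1)$ and $\underline w=\min\{w_0,w_1\}>0$. Since $\gamma_j\to0$, we can choose an integer $D>n$ with
\begin{equation}\label{eq:D}
(n+1)\,\alpha\,\gamma_{D-n}<c\,\underline w\,\gamma_{L+1}.
\end{equation}
Let $\ell_k=k(L+1+D)$ and $T=\ell_K$. For $0\le k<K$, \emph{block} $k$ consists of the tests $\ell_k+1,\dots,\ell_k+L$, and \emph{probe} $k$ is the test $t_k=\ell_k+L+1$. Thus $\ell_{k+1}=t_k+D$. There are $n$ such tests in all. Every other test is null and never makes an announcement.

In the \emph{reference history}, probe $k$ is flagged and rejected at step $\ell_{k+1}$ for each $k$, and nothing else is announced. Let $a_t$ be the resulting levels. For each $t$, the terms of \eqref{eq:lord} or \eqref{eq:saff} involve distinct entries of the sequence $\gamma$, so $a_t\le c\alpha$. For $\saffa$ this is less than $\lambda$, so the cap is inactive. Keeping only the last term gives
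\begin{equation}\label{eq:ref}
a_t\ge c\,w_k\,\gamma_{t-\ell_k}\ge c\,\underline w\,\gamma_{L+1}\qquad\text{for }\ell_k<t\le t_k.
\end{equation}

Each test $t$ in a block is null. Independently, it is a \emph{hit} with probability $a_t$. A hit has $p$-value $a_t$, revealed at step $t$, so it is rejected exactly when its level is at least $a_t$; under $\saffa$ it is also flagged at step $t$. A test that is not a hit makes no announcement. These tests satisfy (A2) and (A3).

Each probe is non-null and deterministic. Put $\theta_k=a_{t_k}$. Consider the $2^L-1$ histories at step $t_k$ obtained from the reference history by flagging and rejecting a nonempty subset of block $k$, each test at its own step. Let $\theta_k^+$ be the smallest level that these histories assign to test $t_k$. Each of them adds a positive term to the sum and decreases no other term, so $\theta_k^+>\theta_k$. When probe $k$ is run at level $a$, it is flagged and rejects
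\[
\text{at step }t_k\ \text{ if }a\ge\theta_k^+,\qquad\text{at step }\ell_{k+1}\ \text{ if }\theta_k\le a<\theta_k^+,\qquad\text{never if }a<\theta_k.
\]
This satisfies (A3). All the tests are independent.

Let $J$ be the first block containing a hit, with $J=\infty$ if there is none. Suppose that $J=k<K$ and that block $k$ has $v\ge1$ hits. The run follows the reference history through step $\ell_k$, making $k$ true discoveries. By set-monotonicity, each test $t$ in block $k$ receives a level of at least $a_t$, so all $v$ hits are rejected. Probe $k$ then receives a level of at least $\theta_k^+$ and rejects at step $t_k$.

We claim that there are no further rejections. The tests in $(t_k,\ell_{k+1}]$ never reject. Take $t>\ell_{k+1}$, and suppose that no test after $t_k$ and before $t$ has rejected. Then the sum defining $\alpha_t$ has at most $n+1$ terms. In each of them, the rejection time is at most $t_k<t-D$ and the candidate count is at most $n$. Hence $\alpha_t\le(n+1)\alpha\gamma_{D-n}$. By \eqref{eq:D} and \eqref{eq:ref}, this is less than the level that any later block test or probe needs in order to reject. The claim follows by induction on $t$. Therefore
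\[
\fdp(T)=\frac v{k+v+1}\ge\frac1{k+2}\qquad\text{on }\{J=k\}.
\]

Put $b=c\alpha(\gamma_1+\dots+\gamma_L)$. For $1\le k<K$ we have $w_0+\dots+w_k=k\alpha$, so \eqref{eq:ref} gives
\[
\PP{J>k}=\prod_{t\in\text{blocks }0,\dots,k}(1-a_t)\le e^{-bk}.
\]
The function $k\mapsto\One{k<K}/(k+2)$ is non-increasing. Comparing $J$ with a geometric variable on $\{1,2,\dots\}$, we obtain
\[
\fdr(T)\ge\EE{\frac{\One{J<K}}{J+2}}\ge\sum_{k=1}^{K-1}\frac{e^{-b(k-1)}-e^{-bk}}{k+2}.
\]
Letting $L\to\infty$ and then $K\to\infty$ gives the bound $\Lambda(c\alpha)$.

\paragraph{Part (b).} The bound is trivial for $\alpha\ge1/4$, so assume $\alpha<1/4$. However traffic is allocated, $\alpha_t$ is a function of $\omega_1,\dots,\omega_{t-1}$. Let $Z_t$ be the indicator that $t$ is null and $X_t(\alpha_t)<\infty$. Then $\EEst{Z_t}{\omega_1,\dots,\omega_{t-1}}\le\alpha_t$. Put $S_t=\alpha_1+\dots+\alpha_t$ and $N(u)=\sum_tZ_t\One{S_t\le u}$. We claim that
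\begin{equation}\label{eq:poisson}
\PP{N(u)\ge k}\le u^k/k!\qquad\text{for all }u\ge0,\ k\ge0.
\end{equation}
This is clear for $k=0$. For $k\ge1$, condition on the data up to the first index $t$ with $Z_t=1$. The later variables satisfy the same hypothesis, with remaining budget $u-S_t$. By induction on $k$,
\[
\PP{N(u)\ge k}\le\EE{\sum_t\alpha_t\One{S_t\le u}\frac{(u-S_t)^{k-1}}{(k-1)!}}\le\int_0^u\frac{(u-x)^{k-1}}{(k-1)!}\,dx=\frac{u^k}{k!}.
\]

If $\fdp(T)>z$ and $V(T)=k$, then $R(T)<k/z$. By \eqref{eq:L} we then have $S_T\le\alpha k/z$, and so $N(\alpha k/z)\ge k$. Applying \eqref{eq:poisson} and integrating over $z$,
\[
\fdr(T)\le4\alpha+\int_{4\alpha}^1\sum_{k\ge1}\frac{(\alpha k/z)^k}{k!}\,dz
\le4\alpha+\alpha\log\frac1{4\alpha}+4\alpha\sum_{k\ge2}\frac{k^k\,4^{-k}}{k!}.
\]
For $k\ge2$, Stirling's bound gives $k^k/k!\le e^k/\sqrt{4\pi}$, so the last sum is less than $0.41$. The total is less than $\alpha(\log(1/\alpha)+5)$. \qed

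\subsection{Proof of Proposition~\ref{prop:forfeit}}

For $t\le e$ the two histories are the same, so $a_t(e)=a_t(\infty)$. For $t>e$, time-monotonicity gives $0\le a_t(e)-a_t(\infty)\le a_t(j)$. Either budget implies that $\sum_ta_t(j)<\infty$. The sum in the proposition is thus bounded by the tail of a convergent series. \qed

\subsection{Proof of Theorem~\ref{thm:sumac}}

\paragraph{Part (a).} By induction on $t$, the right side of \eqref{eq:sumac} is non-increasing in every announcement time, so SUMAC is time-monotone. Summing \eqref{eq:sumac} over $t\le T$ and using the constraints on the weights gives
\[
\sum_{t\le T}\alpha_t\le(1-\lambda)\alpha\,(1+R(T))+\sum_{j\le T}\alpha_j\One{\kappa_j\le T}.
\]
This is \eqref{eq:S}, and Theorem~\ref{thm:control}(b) applies. The default weights meet the constraints, since both sums telescope.

\paragraph{Part (b).} We first record two properties of the default weights. Clearly $g_{j,t}\le h_t$. The sums $m_t=\sum_{j=1}^{t-1}g_{j,t}$ satisfy $m_2=h_2$ and
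\[
m_{t+1}=\frac{h_{t+1}}{h_t}\big(h_t+(1-h_t)m_t\big).
\]
Hence $m_t\le1$ and $1-m_{t+1}\le(1-h_t)(1-m_t)+1/(2t)$. Since $1/(2t)=o(h_t)$ and $\sum_th_t=\infty$, we get $m_t\to1$.

Next, suppose that for each $t$ the variables $\xi_{j,t}\in[0,1]$, $j<t$, are independent. Because $\sum_jg_{j,t}^2\le t^{-1/2}$, Hoeffding's inequality and the Borel--Cantelli lemma give
\begin{equation}\label{eq:lln}
\sum_{j<t}g_{j,t}\big(\xi_{j,t}-\EE{\xi_{j,t}}\big)\to0\qquad\text{almost surely}.
\end{equation}

Let $\underline a=\liminf_t\alpha_t$ and $\overline a=\limsup_t\alpha_t\le\lambda$. We show that $\underline a>0$. We have $\alpha_j\ge b_j:=\min\{\lambda,(1-\lambda)\alpha\gamma_j\}$, and $b_j^{-1/5}\le Cj^{2/5}$ for some constant $C$. By \eqref{eq:start}, there are $c_0>0$ and $j_0$ such that $\PP{D_j(b_j)\le Ct^{2/5}}\ge c_0$ whenever $j_0\le j<t$. Take $\xi_{j,t}=\One{D_j(b_j)<t-j}$, which is at most $\One{\rho_j<t}$. Then
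\[
\sum_{j<t}g_{j,t}\EE{\xi_{j,t}}\ge c_0\big(m_t-(j_0+Ct^{2/5})h_t\big)\to c_0.
\]
By \eqref{eq:sumac} and \eqref{eq:lln}, $\underline a\ge\min\{\lambda,(1-\lambda)\alpha c_0\}>0$ almost surely.

Now fix $a\in(0,\lambda]$ and take $\xi_{j,t}=\One{D_j(a)<t-j}$. For each fixed $d$, the indices with $t-j\le d$ have total weight at most $dh_t\to0$. So \eqref{eq:lln} gives
\[
\sum_{j<t}g_{j,t}\One{D_j(a)<t-j}\to G(a).
\]
Almost surely, this holds simultaneously for $a=\lambda$ and all rational $a\in(0,\lambda)$. For such an $a$, if $\alpha_j\ge a$ for all large $j$, then \eqref{eq:sumac} yields $\underline a\ge\Psi(a)$, because finitely many indices have vanishing weight. Likewise, if $\alpha_j\le a$ for all large $j$, then $\overline a\le\Psi(a)$. Let $a\uparrow\underline a$ in the first statement. In the second, let $a\downarrow\overline a$, or take $a=\lambda$ if $\overline a=\lambda$. By continuity,
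\[
\underline a\ge\Psi(\underline a),\qquad\overline a\le\Psi(\overline a).
\]

The ratio $\Psi(a)/a$ is continuous and strictly decreasing, and it is at most one at $a=\lambda$. It tends to infinity as $a\downarrow0$, since \eqref{eq:start} implies $G(0+)>0$. Thus $\Psi$ has a unique fixed point $a^*$ in $(0,\lambda]$, and $\overline a\le a^*\le\underline a$. This proves $\alpha_t\to a^*$.

If $a\le\alpha_t\le a'$ for all large $t$, then for every $d$,
\[
\sum_{t\le T-d}\One{D_t(a)\le d}-O(1)\le R(T)\le\sum_{t\le T}\One{D_t(a')<\infty}+O(1).
\]
Apply the strong law of large numbers, let $d\to\infty$, and let $a$ and $a'$ approach $a^*$. This gives $R(T)/T\to G(a^*)$.

\paragraph{Part (c).} Here $G(a)=\pi_1+\pi_0a$, and the definition of $a^\circ$ says that $\alpha G(a^\circ)=\pi_0a^\circ$. Hence
\[
(1-\lambda)\alpha G(a^\circ)+a^\circ G(\lambda)=a^\circ\big((1-\lambda)\pi_0+\pi_1+\pi_0\lambda\big)=a^\circ,
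\]
so $a^*=a^\circ$. The last argument of part (b), restricted to the nulls, gives $V(T)/T\to\pi_0a^\circ$. Therefore $\fdp(T)\to\pi_0a^\circ/G(a^\circ)=\alpha$ almost surely. \qed

\section{Conclusion}
\label{sec:conclusion}

For independent experiments, we have determined how data-dependent decision times affect asynchronous LORD and SAFFRON. Their guarantees survive any coupling between a $p$-value and its own decision time. They do not survive tests that stop sooner at larger levels, and for LORD the worst-case inflation is $\log(1/\alpha)$ to leading order. SUMAC restores finite-sample control by anchoring each reward at the start of its test, and for tests of power one it attains the oracle level in the long run.

The exact guarantee for SUMAC concerns fixed times and externally given start times. It does not cover shared control groups, or the reallocation of traffic in response to interim data or futility stops. Under such reallocation we have proved only the logarithmic bound of Theorem~\ref{thm:fail}(b), for rules with the LORD budget.

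\end{document}
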